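\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\wt}[1]{{\widetilde{#1}}}
\newcommand{\bmo}{{B\!M\!O}}
\newcommand{\rbmo}{{R\!B\!M\!O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[$\bmo$, $H^1$, and $T(b)$ without geometric doubling]
{$\bmo$, $H^1$, and the $T(b)$ theorem for non doubling measures on
arbitrary separable metric spaces}
\author{Claude}
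\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\mu$ be an upper doubling measure on a separable metric space, for
instance one such that $\mu(B(x,r))\le r^n$. No covering property of the space
is assumed. We show that Tolsa's definition of $\rbmo(\mu)$, read literally,
no longer implies the John--Nirenberg inequality, and that the theory is
recovered once points are admitted as balls of radius zero. The resulting
space is the usual one on $\R^d$ and on geometrically doubling spaces. It
satisfies the John--Nirenberg inequality, it is the dual of an atomic space
$H^1$, it is an endpoint for interpolation, and its functions give bounded
commutators. We also prove the $T(b)$ theorem for general Calder\'on--Zygmund
operators in this setting. For measures on $\R^d$ with growth of degree $n$,
all the constants are independent of $d$.
\end{abstract}

\maketitle

\section{Introduction}

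The aim of this paper is to show that the theory of $\bmo$ and $H^1$ for non
doubling measures, together with the $T(b)$ theorem, needs only an upper bound
for the measure of balls. No finite dimensionality of the ambient space is
required.

For a measure on $\R^d$ with $\mu(B(x,r))\le C_0r^n$, Tolsa \cite{To1}
introduced the space $\rbmo(\mu)$ and its atomic predual. He proved a
John--Nirenberg inequality, an interpolation theorem and a commutator theorem,
and he deduced the $T(1)$ theorem for the Cauchy transform. The $T(b)$ theorem
for general kernels is due to Nazarov, Treil and Volberg \cite{NTV2}, who
remarked that their theory could be developed in abstract metric spaces.
Hyt\"onen \cite{Hy} proposed a framework for this and extended the
John--Nirenberg inequality to it. In that framework, duality, interpolation
and commutators were treated by Hyt\"onen, Yang and Yang \cite{HYY} and by Bui
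and Duong \cite{BD}, and the $T(b)$ theorem by Hyt\"onen and Martikainen
\cite{HM}. All these extensions assume that the space is {\em geometrically
doubling}: each ball is covered by a bounded number of balls of half its
radius. Their constants depend on that number, just as those of \cite{To1} and
\cite{NTV2} depend on $d$.

Much less is available without this assumption. The weak $(1,1)$ estimate for
operators already known to be bounded on $L^2$ is in \cite{NTV1}. Bramanti
\cite{Br} proved a restricted $T(1)$ theorem on bounded spaces, in which $T1$
and $T^t1$ have to be, in essence, bounded. We know of no earlier proof of the
John--Nirenberg inequality, the interpolation theorem or the full $T(1)$
theorem in this generality.

\vspace{2mm}
We now fix the setting. Let $(X,d)$ be a separable metric space and
$\mu\neq0$ a Borel measure on it. We replace $X$ by the support of $\mu$, so
that all balls have positive measure. A ball $B=B(c_B,r_B)$ is open and comes
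with a center and a radius. We assume that $\mu$ is {\em upper doubling}: there
is a Borel function $\lambda:X\times(0,\infty)\to(0,\infty)$, non decreasing in
the second variable, such that
\begin{equation}\label{ud}
\begin{gathered}
\mu(B(x,r))\le\lambda(x,r),\qquad \lambda(x,2r)\le C_\lambda\lambda(x,r),\\
\lambda(x,r)\le C_\lambda\lambda(y,r)\quad\text{if } d(x,y)\le r.
\end{gathered}
\end{equation}
The last condition is the customary normalization from \cite{HYY}. We write
$V(x,y)=\lambda(x,d(x,y))$, with $1/V(x,x)=0$. A Calder\'on--Zygmund kernel is
a Borel function $\kappa$, defined off the diagonal, such that
$|\kappa(x,y)|\le 1/V(x,y)$ and, for a fixed $0<\delta\le1$,
$$|\kappa(x,y)-\kappa(x',y)|+|\kappa(y,x)-\kappa(y,x')|
\le\frac{d(x,x')^\delta}{d(x,y)^\delta\,V(x,y)}
\quad\text{if } 2d(x,x')\le d(x,y).$$
The associated Calder\'on--Zygmund operator (CZO) $T$ is the family
$$T_\ve f(x)=\int_{d(x,y)>\ve}\kappa(x,y)f(y)\,d\mu(y),\qquad\ve>0,$$
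acting on functions with bounded support. As in \cite{To1}, a bound for $T$
means a bound for $T_\ve$ which is uniform in $\ve$. The transpose of $T$ is
denoted by $T^t$.

Under \eqref{ud} alone there may be no small doubling balls at all. In Example
\ref{ex} we use this to produce a function which satisfies the usual
conditions defining $\rbmo(\mu)$ on a compact space, but lies in no
$L^p(\mu)$, $p>1$. The remedy is to impose the regularity condition on
points as well as on balls. With this definition, which changes nothing when
$X$ is geometrically doubling, we prove:
\begin{itemize}
\item the John--Nirenberg inequality (Theorem \ref{JN});
\item the duality between $H^1(\mu)$ and $\rbmo(\mu)$ (Theorem \ref{dual});
\item that operators bounded from $H^1(\mu)$ to $L^1(\mu)$ and from
$L^\infty(\mu)$ to $\rbmo(\mu)$ satisfy $L^p$ estimates, $1<p<\infty$
(Theorem \ref{interp});
\item the $T(b)$ theorem for every CZO (Theorem \ref{Tb}), and the equivalence
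of $L^2$ boundedness with each endpoint estimate (Theorem \ref{equi});
\item the $L^p$ boundedness of commutators (Theorem \ref{comm}).
\end{itemize}
The constants, including those implicit in $\lesssim$ and $\approx$, depend on
$(X,d,\mu)$ {\em only through $C_\lambda$}. They may also depend on $\delta$
and on the parameters in each statement. Thus, if $\mu(B(x,r))\le r^n$, the
results hold in $\R^d$ with constants independent of $d$, and equally in any
separable Banach space. Quasimetrics, which are allowed in \cite{HM}, are not
considered here.

Our tool is a lattice of doubling cells, in the tradition of Christ \cite{Ch}
and David and Mattila \cite{DM}. The idea of studying $\rbmo(\mu)$ through a
filtration of doubling cubes is due to Conde-Alonso and Parcet \cite{CP}, who
also indicate an extension to metric spaces. Their construction rests on the
fact that arbitrarily small doubling cubes cover almost every point, which is
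false in Example \ref{ex}. Our filtration therefore has single points among its
atoms. Moreover, we do not prove that the cells have small boundaries. The main
new fact, Lemma \ref{key}, is that their boundaries are small {\em when weighted
with the density of $\mu$}. This is enough for a short proof of the $T(b)$
theorem with one fixed lattice. (In the plane, a fixed lattice with small
boundaries was used by David \cite{Da} for a theorem of $T(b)$ type.)

\section{The space $\rbmo(\mu)$}

\subsection{The coefficients $K_{B,S}$}

For $r,s\ge0$ let
$$I(x;r,s)=\int_{r\le d(x,y)<s}\frac{d\mu(y)}{V(x,y)}.$$
Since $I(x;r,2r)\le C_\lambda$, for $0<r\le s$ we have
\begin{equation}\label{basic}
I(x;r,s)\lesssim1+\log\frac sr,\qquad
\int\min\Big(\frac{d(x,y)}r,\frac{r^\delta}{d(x,y)^\delta}\Big)
\frac{d\mu(y)}{V(x,y)}\lesssim1.
\end{equation}
Also $V(x,y)\approx V(y,x)$, and $V(x,y)\approx V(x',y)$ if
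$d(x,y)\approx d(x',y)$. Hence
\begin{equation}\label{center}
1+I(x;r,s)\approx1+I(x';r,s)\quad\text{if } d(x,x')\lesssim r.
\end{equation}
For balls, we write $B\prec S$ if $B\subset S$ and $r_B\le r_S$. For $B\prec S$
and $x\in S$ we put
$$K_{B,S}=1+I(c_B;r_B,r_S),\qquad K_{x,S}=1+I(x;0,r_S)\in[1,\infty].$$
The first coefficient is comparable to those of \cite{To1} and \cite{Hy}. The
second one treats a point as a ball of radius zero, as Tolsa does for other
purposes in \cite{To2}.

\subsection{The definition of $\rbmo(\mu)$}

Let $f$ be integrable on bounded sets. We say that $f\in\rbmo(\mu)$ if there
are a constant $M$ and numbers $f_B$ such that
\begin{align}
\int_B|f-f_B|\,d\mu&\le M\mu(2B)&&\text{for every ball }B,\label{R1}\\
|f_B-f_S|&\le MK_{B,S}&&\text{whenever }B\prec S,\label{R2}\\
|f(x)-f_S|&\le MK_{x,S}&&\text{for every ball $S$ and a.e. }x\in S.\label{R3}
\end{align}
The infimum of such $M$ is $\|f\|_*$. It is a norm modulo constants, and
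$\|f\|_*\le\|f\|_\infty$. It does not increase when $f$ is composed with a
$1$-Lipschitz map. The mean of $f$ on a set $Y$ is denoted by $m_Yf$.

\begin{rem}\label{same}
Conditions \eqref{R1} and \eqref{R2} form the definition in \cite{Hy}. (Pairs
$B\subset S$ with $r_B>r_S$ are also allowed there. This makes no difference,
because for $S'=B(c_S,r_B)$ one has $K_{B,S'}+K_{S,S'}\lesssim1$, all points
outside $S$ being at distance at least $r_B/2$ from $c_S$.)

If $X$ is geometrically doubling, they imply \eqref{R3} with a larger constant.
Indeed, by \cite[Lemma 3.3 and Corollary 3.6]{Hy}, there is then a constant
$\beta'$ such that almost every $x$ is the center of balls $B_i$ with
$r_{B_i}\to0$, $\mu(5B_i)\le\beta'\mu(B_i)$ and $m_{B_i}f\to f(x)$. For large
$i$ we have $|m_{B_i}f-f_S|\le\beta'M+MK_{x,S}$. So in this case our space is
the usual one.
\end{rem}

\subsection{An example}

In general \eqref{R3} cannot be omitted.

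\begin{example}\label{ex}
Let $N_k=2^{k!}$ and $X=\prod_{k\ge1}\{1,\dots,N_k\}$. Let $\mu$ be the product
of the uniform probabilities, and $d(x,y)=2^{-k}$, where $k$ is the first index
with $x_k\ne y_k$. If $2^{-k-1}<r_B\le2^{-k}$, $k\geq 1$, then $B$ is a
cylinder of length $k$ and $2B$ is a cylinder of length $k-1$. Larger balls
equal $X$. A cylinder of length $k$ has measure $v_k=(N_1\cdots N_k)^{-1}$, so
\eqref{ud} holds with $\lambda(x,r)=2r$.

Let $Y_k$ be the cylinder of length $k$ given by $(1,\dots,1,2)$. These sets are
disjoint. Put $f=\sum_kN_k\chi_{Y_k}$. Then $\int f\,d\mu\le2$ and, for $B$ as
above,
$$\int_Bf\,d\mu\le N_kv_k+\sum_{j>k}N_jv_j=\sum_{j\ge k-1}v_j\le2\mu(2B).$$
So \eqref{R1} and \eqref{R2} hold with all $f_B=0$. On the other hand
$v_{k-1}\ge2^{-2(k-1)!}$, and thus
$\int f^p\,d\mu=\sum_kN_k^{p-1}v_{k-1}=\infty$ for every $p>1$.
\end{example}

\section{A lattice of doubling cells}

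\subsection{Doubling scales}

Fix $\rho>1$, equal to $2$ unless a statement involves another value. Let
$A=100\rho$ and $\ell_k=A^{-k}$ for $k\in\Z$, with $\ell_\infty=0$. Choose
$\Lambda=\Lambda(C_\lambda,\rho)$ such that
$\lambda(x,Ar)\le\Lambda\lambda(x,r)$, and let $\beta=(2\Lambda)^4$. We set
$$\mu_k(x)=\mu(B(x,\ell_k)),\qquad
\theta_k(x)=\frac{\mu_k(x)}{\lambda(x,\ell_k)}\le1,\qquad
G_k=\{\mu_{k-1}\le\beta\mu_{k+1}\}.$$

\begin{lemma}\label{dens}
Let $m\le j$. If $x\in G_i$ for at most half of the indices $m\le i<j$, then
$\theta_j(x)\le\Lambda2^{m-j}$.
\end{lemma}

\begin{proof}
We may assume $m<j$. At the point $x$,
$$\Big(\frac{\mu_j}{\mu_{m-1}}\Big)^2\le\frac{\mu_j\,\mu_{j-1}}{\mu_m\,\mu_{m-1}}
=\prod_{m\le i<j}\frac{\mu_{i+1}}{\mu_{i-1}}\le\beta^{-(j-m)/2}.$$
So $\theta_j\le\Lambda^{j-m+1}\beta^{-(j-m)/4}\theta_{m-1}\le\Lambda2^{m-j}$.
\end{proof}

Since $I(x;\ell_{i+1},\ell_i)\le\Lambda\theta_i(x)$, it follows that, for
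$m\le j\le\infty$,
\begin{equation}\label{gap0}
I(x;\ell_j,\ell_m)\lesssim1\quad\text{if } x\notin G_i\text{ for all }m\le i<j.
\end{equation}
Letting $m\to-\infty$ in the lemma and using $\theta_j(x)>0$, we also see that
each $x$ belongs to $G_i$ for infinitely many negative $i$.

\subsection{The cells}

\begin{lemma}\label{cells}
For each $k\in\Z$ there is a countable, possibly empty, family $\DD_k$ of
disjoint Borel sets, the cells of generation $k$, such that:
\begin{enumerate}
\item Each $Q\in\DD_k$ has a center $z_Q\in G_k$ with
$B(z_Q,\ell_k/4)\subset Q\subset B(z_Q,3\ell_k)$.
\item The cells of $\DD_k$ cover $G_k$.
\item If $Q\in\DD_k$, $Q'\in\DD_j$ and $j\ge k$, then $Q'\subset Q$ or
$Q'\cap Q=\varnothing$.
\item Every bounded set is contained in some cell.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x_0\in X$. Let $Z_k$ be a maximal subset of $G_k$ with mutual distances at
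least $\ell_k$, containing $x_0$ if $x_0\in G_k$. It is countable, and we
enumerate $\{*\}\cup Z_k$, where $*$ is an extra symbol. A ball $B(x,3\ell_k)$
contains at most $\beta$ points $z\in Z_k$. Indeed, the corresponding balls
$B(z,\ell_{k+1})$ are disjoint subsets of $B(x,4\ell_k)$, and each has measure
at least $\beta^{-1}\mu_{k-1}(z)\ge\beta^{-1}\mu(B(x,4\ell_k))$.

If $\dist(x,Z_k)<2\ell_k$, let $p_k(x)$ be the point of $Z_k$ nearest to $x$
(the first one in case of a tie). Otherwise let $p_k(x)=x$. For $n\ge k$ put
$\pi_k^n=p_k\circ\dots\circ p_n$, and let $\pi^n_{n+1}$ be the identity. These
are Borel maps, and $d(\pi^n_{k+1}(x),x)\le2\sum_{i>k}\ell_i<\ell_k/4$. Define
$a_k^n(x)=\pi_k^n(x)$ if this point is in $Z_k$, and $a_k^n(x)=*$ otherwise.
Then:
\begin{itemize}
\item[(i)] $a_k^n(x)$ lies in the finite set $\{*\}\cup(Z_k\cap B(x,3\ell_k))$;
\item[(ii)] $a_k^n(x)=z$ if $z\in Z_k$ and $d(x,z)<\ell_k/4$;
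\item[(iii)] $a_k^n(x)\ne*$ if $x\in G_k$;
\item[(iv)] if $k<j\le n$ and $a_j^n(x)=z\ne*$, then $a_k^n(x)=a_k^{j-1}(z)$.
\end{itemize}
Enumerate $\Z$ as $k_1,k_2,\dots$ Recursively, let $a_{k_s}(x)$ be the first
element of $\{*\}\cup Z_{k_s}$ such that, for infinitely many $n$, we have
$a^n_{k_t}(x)=a_{k_t}(x)$ for all $t\le s$. It exists by (i). The maps $a_k$ are
Borel and satisfy (i)--(iv) with the superscript $n$ deleted.

Let $\DD_k$ consist of the sets $\{a_k=z\}$, $z\in Z_k$. Then (1) and (2) follow
from (i)--(iii). By (iv), $a_k$ is constant on each cell of a later generation,
which gives (3). Finally, (4) holds because $x_0\in Z_k$ for infinitely many
negative $k$.
\end{proof}

A cell is always considered together with its generation. For $Q\in\DD_k$ we
put $B_Q=B(z_Q,6\ell_k)$, and $\DD(Q)$ is the family of cells of generation
$\ge k$ contained in $Q$. Since $z_Q\in G_k$,
\begin{equation}\label{doub}
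\mu(B(z_Q,100\rho\,\ell_k))\le\beta\mu(B(z_Q,\ell_{k+1}))\le\beta\mu(Q).
\end{equation}

Let $P_k(x)$ be the cell of least generation $\ge k$ which contains $x$. If
there is none, we put $P_k(x)=\{x\}$ and call this set {\em residual}, of
generation $\infty$. By Lemma \ref{cells}, the sets $P_k(x)$ form a partition
$\PP_k$ of $X$ into sets of diameter at most $6\ell_k$. The partition
$\PP_{k+1}$ refines $\PP_k$, and both agree outside the cells of $\DD_k$. If
$P_k(x)$ has generation $j\le\infty$, then $x\notin G_i$ for $k\le i<j$, and so
\begin{equation}\label{gap}
I(x;\ell_j,\ell_k)\lesssim1,\qquad
\theta_i(x)\lesssim2^{k-i}\quad\text{for all integers }i\le j.
\end{equation}

Let $\FF_k$ be the $\sigma$-algebra of Borel sets which are unions of members of
$\PP_k$. The conditional expectation on $\FF_k$ is $E_kf(x)=m_{P_k(x)}f$, where
$m_{\{x\}}f=f(x)$. Statements on residual sets are understood almost
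everywhere. For $1\le p<\infty$, Lipschitz functions with bounded support are
dense in $L^p(\mu)$. Hence, for $f\in L^p(\mu)$, $E_kf\to f$ as $k\to\infty$ in
$L^p(\mu)$ and, by the martingale convergence theorem, almost everywhere.

\subsection{Weighted small boundaries}

For $m,j\in\Z$ let
$$\sigma_{m,j}(x)=\frac{\mu(B(x,\ell_j)\setminus P_m(x))}{\lambda(x,\ell_j)}
\le\theta_j(x).$$
A point either sees few doubling scales between $\ell_m$ and $\ell_j$, and then
its density is small, or it sees many, and then a porosity argument in the
spirit of \cite{Ch} applies. This gives the following estimate.

\begin{lemma}\label{key}
Let $q=(1-\beta^{-1})^{1/2}$. Then $E_m\sigma_{m,j}\lesssim q^{j-m}$ for
$j\ge m$.
\end{lemma}

\begin{proof}
Let $N(x)$ be the number of $i\in[m,j)$ such that $x$ lies in a cell of $\DD_i$.
If $N(x)\le(j-m)/2$, then Lemmas \ref{dens} and \ref{cells}(2) give
$\sigma_{m,j}(x)\lesssim2^{m-j}\le q^{j-m}$. This settles the residual sets of
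$\PP_m$.

Let $P\in\PP_m$ be a cell. On $P$, the function $\sigma_{m,j}$ is at most $1$ and
vanishes off $\Gamma=\{x\in P:B(x,\ell_j)\not\subset P\}$. So it suffices to
show that, for integers $s\ge1$,
\begin{equation}\label{poro}
\mu\{x\in\Gamma:N(x)\ge s\}\le(1-\beta^{-1})^{s-1}\mu(P).
\end{equation}
Consider the cells with generation in $[m,j)$ which meet $\Gamma$. They are all
contained in $P$. Say that one of them, $Q$, has rank $s$ if $Q\in\DD(Q')$ for
exactly $s$ of these cells $Q'$. The cells of rank $s$ are disjoint, and their
union $U_s$ contains the set in \eqref{poro}. Moreover $U_{s+1}\subset U_s$.

Let $Q\in\DD_i$ have rank $s$. Since $B(z_Q,8\ell_{i+1})\subset Q\subset P$ and
$\ell_j\le\ell_{i+1}$, the ball $B(z_Q,7\ell_{i+1})$ misses $\Gamma$. A cell of
rank $s+1$ which meets $Q$ has generation $>i$, so its diameter is at most
$6\ell_{i+1}$. As it meets $\Gamma$, it misses $B(z_Q,\ell_{i+1})$. By
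\eqref{doub}, $\mu(Q\cap U_{s+1})\le(1-\beta^{-1})\mu(Q)$. Summing over $Q$ and
iterating, we get \eqref{poro}.
\end{proof}

In particular, if
$$\Phi_m(x)=\int_{B(x,\ell_{m-2})\setminus P_m(x)}\frac{d\mu(y)}{V(x,y)},$$
then $\Phi_m\lesssim1+\sum_{j\ge m}\sigma_{m,j}$, and therefore
\begin{equation}\label{pot}
E_m\Phi_m\lesssim1.
\end{equation}

\section{The sharp maximal operator}

Given a cell $R\in\DD_{k_0}$ and $f\in L^1(R)$, we define on $R$
$$M_R^\sharp f=\sup_{k>k_0}E_k|f-E_{k-1}f|.$$
This operator is sublinear and annihilates constants. It is bounded by
$2\sup_{k\ge k_0}E_k|f|$. By Doob's inequalities it is of weak type $(1,1)$ and
bounded on $L^p(R)$, $p>1$.

We call $(P,Q)$ an {\em admissible pair} if $Q\in\DD_k$ for some $k$, and either
$P=Q$, or $P\in\PP_{k+1}$ and $P\subset Q$. For any numbers $c_Q$,
\begin{equation}\label{pairs}
M_R^\sharp f(x)\le2\sup\{m_P|f-c_Q|:\ (P,Q)\text{ admissible},\ x\in P,\
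Q\in\DD(R)\}.
\end{equation}
Indeed, if $P_{k-1}(x)$ is residual, the $k$-th term in the definition vanishes.
Otherwise $(P,Q)=(P_k(x),P_{k-1}(x))$ is admissible, and that term is at most
$m_P|f-c_Q|+m_Q|f-c_Q|$.

The next lemma is classical martingale theory (see \cite{Ga}). We include its
short proof.

\begin{lemma}\label{mart}
For $1<p<\infty$, $\|f-m_Rf\|_{L^p(R)}\le C_p\|M_R^\sharp f\|_{L^p(R)}$. If
$M_R^\sharp f\le1$, then $m_R\exp(c|f-m_Rf|)\le C$, with absolute constants
$c,C>0$.
\end{lemma}

\begin{proof}
Assume $m_Rf=0$ and let $f^*=\sup_{k\ge k_0}|E_kf|\ge|f|$. Fix $s,t,\gamma>0$.
Let $Y_k\in\FF_k$ be the subset of $R$ where $k$ is the first index $\ge k_0$
with $|E_kf|>t$ and, in addition, $E_k|f-E_{k-1}f|\le\gamma s$. On
$Y_k\cap\{f^*>t+s\}$ we have $\sup_{j\ge k}|E_j(\chi_{Y_k}(f-E_{k-1}f))|>s$. By
Doob's inequality this set has measure at most $\gamma\mu(Y_k)$. Summing over
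$k$,
$$\mu\{f^*>t+s,\ M_R^\sharp f\le\gamma s\}\le\gamma\,\mu\{f^*>t\}.$$
For the first claim take $s=t$ and $\gamma=2^{-p-1}$, integrate against
$t^{p-1}dt$ over $(0,N)$, absorb the right hand side (which is finite), and let
$N\to\infty$. For the second one take $s=2$, $\gamma=1/2$ and iterate.
\end{proof}

\section{The inequality of John--Nirenberg}

\begin{theorem}\label{JN}
Let $\rho,\eta>1$. Suppose that $f$ and $\{f_B\}$ satisfy \eqref{R2}, \eqref{R3},
and \eqref{R1} with $\mu(\rho B)$ in place of $\mu(2B)$. Then for every ball $B$
$$\int_B\exp\Big(\frac{c\,|f-f_B|}M\Big)d\mu\le C\mu(\eta B),$$
where $c,C>0$ depend only on $C_\lambda$, $\rho$ and $\eta$.
\end{theorem}

In particular, the factor $2$ in \eqref{R1} may be replaced by any $\rho>1$, and
\begin{equation}\label{JNp}
\int_B|f-f_B|^p\,d\mu\lesssim M^p\mu(2B),\qquad1\le p<\infty.
\end{equation}
The theorem is a consequence of the following lemma.

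\begin{lemma}\label{JNl}
Under the hypotheses of Theorem \ref{JN} with $M=1$, set $c_Q=f_{B_Q}$.
\begin{itemize}
\item[a)] $M_R^\sharp f\lesssim1$ for every cell $R$.
\item[b)] If $(P,Q)$ is admissible, then $m_P\exp(c|f-c_Q|)\lesssim1$, and
$|c_P-c_Q|\lesssim1$ if $P$ is a cell.
\item[c)] If $\ell_k\approx r_B$ and $P\in\PP_k$ meets $B$, then
$m_P\exp(c|f-f_B|)\lesssim1$.
\end{itemize}
\end{lemma}

\begin{proof}
If $r_B+d(c_B,c_S)\lesssim r_S$, then, comparing both balls with a fixed dilate
of $S$ and using \eqref{R2} and \eqref{basic}, we get
\begin{equation}\label{comp}
|f_B-f_S|\lesssim1+I(c_B;r_B,r_S).
\end{equation}
Let $\ell_k\approx r_B$ and let $P\in\PP_k$ meet $B$. If $P$ is a cell, then
\eqref{comp} and \eqref{gap}, applied at $z_P$, give $|c_P-f_B|\lesssim1$. If
$P=\{x\}$ is residual, then \eqref{R3} and \eqref{gap} give
$|f(x)-f_B|\lesssim1$.

For any cell $P$ we have $m_P|f-c_P|\le\beta$, by \eqref{doub}. Taking $B=B_Q$
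above, we deduce that $m_P|f-c_Q|\lesssim1$ for all admissible pairs. So a)
follows from \eqref{pairs}. By Lemma \ref{mart},
$m_P\exp(c|f-c_P|)\lesssim1$ for every cell $P$. With the previous paragraph
this gives c), and b) is the case $B=B_Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{JN}]
Let $k$ be the least integer with $6\ell_k\le(\eta-1)r_B$. The union $Y$ of the
members of $\PP_k$ which meet $B$ belongs to $\FF_k$, and
$B\subset Y\subset\eta B$. By c), $E_k\exp(c|f-f_B|/M)\lesssim1$ on $Y$.
Integrate over $Y$.
\end{proof}

\section{The spaces $H^{1,p}(\mu)$ and duality}

Let $1<p\le\infty$. A {\em $p$-block} in a ball $S$ is a function
$h=a_0+\sum_{j\ge1}a_j$ with $\int h\,d\mu=0$, where $a_0$ vanishes off $S$, each
$a_j$, $j\ge1$, vanishes off a ball $B_j\prec S$, and
$$|h|_p:=\int_S|a_0(x)|K_{x,S}\,d\mu(x)
+\sum_{j\ge1}\|a_j\|_p\,\mu(2B_j)^{1/p'}K_{B_j,S}<\infty.$$
Here $0\cdot\infty=0$. When $a_0=0$ these are the atomic blocks of \cite{To1}.
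The space $H^{1,p}(\mu)$ consists of the sums $\sum_ih_i$ of $p$-blocks with
$\sum_i|h_i|_p<\infty$, and its norm is the infimum of these quantities. This
norm dominates the $L^1$ norm, and absolutely convergent series converge. So
$H^{1,p}(\mu)$ is a Banach space.

Let $L^p_0$ be the space of functions of $L^p(\mu)$ with bounded support and
integral zero. If $f\in L^p_0$ vanishes off $B$, then
\begin{equation}\label{atom}
\|f\|_{H^{1,p}}\le\|f\|_p\,\mu(2B)^{1/p'}.
\end{equation}
The space $L^p_0$ is dense in $H^{1,p}(\mu)$. Indeed, a block is the limit of
$a_0\chi_{\{|a_0|\le N\}}+\sum_{j=1}^Na_j-c_N\chi_S$, where the constants
$c_N\to0$ make the integral zero.

\begin{theorem}\label{dual}
The spaces $H^{1,p}(\mu)$, $1<p\le\infty$, coincide, with equivalent norms. The
dual of this space $H^1(\mu)$ is $\rbmo(\mu)$, with equivalent norms, under the
pairing $\int f\vphi\,d\mu$, $f\in L^\infty_0$.
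\end{theorem}

We use on $H^1(\mu)$ the norm of $H^{1,\infty}(\mu)$. First we check that blocks
detect the norm $\|\cdot\|_*$.

\begin{lemma}\label{test}
Let $\vphi$ be integrable on bounded sets. If $|\int h\vphi\,d\mu|\le|h|_\infty$
for all bounded $\infty$-blocks $h$, then $\|\vphi\|_*\lesssim1$.
\end{lemma}

\begin{proof}
Given a ball $B$, let $\wt B=B(c_B,\ell_k)$, where $k$ is the largest integer
with $\ell_k\ge r_B$ and $c_B\in G_k$. Then $\mu(2\wt B)\le\beta\mu(\wt B)$, and
$K_{B,\wt B}\lesssim1$ by \eqref{gap0}. Put $e_B=\chi_{\wt B}/\mu(\wt B)$ and
$\vphi_B=m_{\wt B}\vphi$.

Let $a$ be bounded and vanish off $B$. Then $h=a-(\int a\,d\mu)e_B$ is a block in
$\wt B$, where $a$ may play the role of $a_1$ or, if $\int|a|K_{x,B}\,d\mu$ is
finite, that of $a_0$. By \eqref{center}, $K_{x,\wt B}\lesssim K_{x,B}$ on $B$.
Hence
$$\Big|\int a(\vphi-\vphi_B)\,d\mu\Big|=\Big|\int h\vphi\,d\mu\Big|\lesssim
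\min\Big(\|a\|_\infty\mu(2B),\int_B|a|K_{x,B}\,d\mu\Big).$$
As $a$ is arbitrary, this gives \eqref{R1} and \eqref{R3}.

Let $B\prec S$ and $s=\max(r_{\wt B},r_{\wt S})$. One of the numbers
$I(c_B;r_S,s)$, $I(c_S;r_S,s)$ is $\lesssim1$, and so both are, by
\eqref{center}. Thus $h=e_B-e_S$ is a block in $B(c_S,2s)$ with
$|h|_\infty\lesssim K_{B,S}$. This gives \eqref{R2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}]
We follow the scheme of \cite[Section 5]{To1}. Let $\|\vphi\|_*<1$, with
associated numbers $\vphi_B$. For a $p$-block $h$ in $S$, H\"older's inequality,
\eqref{JNp}, \eqref{R2} and \eqref{R3} give
$\int|h||\vphi-\vphi_S|\,d\mu\lesssim|h|_p$. So $h\vphi$ is integrable and
$|\int h\vphi\,d\mu|\lesssim|h|_p$. The same holds, uniformly in $N$, for the
truncations $\vphi_N=\vphi\min(1,N/|\vphi|)$. If $f=\sum_ih_i$, dominated
convergence yields
$$L_\vphi f:=\lim_N\int f\vphi_N\,d\mu=\sum_i\int h_i\vphi\,d\mu.$$
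Thus $L_\vphi$ is a well defined functional on $H^{1,p}(\mu)$ of norm
$\lesssim1$.

Conversely, let $p<\infty$ and $L\in H^{1,p}(\mu)^*$. By \eqref{atom} and the
Riesz theorem on an increasing sequence of balls, there is a function $\vphi$,
in $L^{p'}$ on bounded sets and unique up to a constant, with
$Lf=\int f\vphi\,d\mu$ on $L^p_0$. Since $|h|_p\le|h|_\infty$, Lemma \ref{test}
gives $\|\vphi\|_*\lesssim\|L\|$. By density, $L=L_\vphi$.

Lemma \ref{test} shows in fact that $\|\vphi\|_*$, and so $\|L\|$, is controlled
by the norm of $L$ on $H^{1,\infty}(\mu)$. That is, the adjoint of the inclusion
$H^{1,\infty}(\mu)\to H^{1,p}(\mu)$ is bounded below. An operator between Banach
spaces with this property is onto, with the corresponding bound
\cite[Theorem 4.13]{Ru}. So both spaces coincide.
\end{proof}

\begin{rem}
Blocks with $a_0\ne0$ were used in Lemma \ref{test} only to get \eqref{R3}. By
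Remark \ref{same} and the last argument, they can be discarded when $X$ is
geometrically doubling. Then $H^1(\mu)$ is the usual atomic block space.
\end{rem}

\section{Interpolation}

\begin{theorem}\label{interp}
Let $T:L^\infty_0\to L^1(\mu)$ be a linear operator such that
$\|Tf\|_1\le\|f\|_{H^1}$ and $\|Tf\|_*\le\|f\|_\infty$. Then, for $1<p<\infty$,
$$\|Tf\|_p\le C(p,C_\lambda)\|f\|_p,\qquad f\in L^\infty_0.$$
\end{theorem}

So $T$ extends to $L^p(\mu)$ if $\mu(X)=\infty$, and to the functions of
$L^p(\mu)$ with mean zero otherwise. The role of the Calder\'on--Zygmund
decomposition is played by the next lemma, which we obtain by duality.

\begin{lemma}\label{CZ}
Let $f\in L^\infty_0$ vanish off a cell $R$, and let $1<p<\infty$, $t>0$. There is
$g\in L^\infty_0$, vanishing off $R$, such that $|g|\le2t$ and
$\|f-g\|_{H^1}\lesssim t^{1-p}\|f\|_p^p$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the convex set of all $g\in L^\infty_0$ which vanish off $R$
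and satisfy $|g|\le2t$. By the Hahn--Banach theorem, the distance from $f$ to
$\mathcal G$ in $H^1(\mu)$ is
$$\sup_{\|L\|\le1}\Big(\operatorname{Re}Lf-\sup_{g\in\mathcal G}
\operatorname{Re}Lg\Big).$$
Write $L=L_\vphi$ with $\|\vphi\|_*\lesssim1$ and $m_R\vphi=0$, and let
$N=\int_R|\vphi|\,d\mu$. Choose $u$ with $|u|\le1$ and $u\vphi=|\vphi|$. Then
$g=t(u-m_Ru)\chi_R$ is in $\mathcal G$ and $Lg=tN$. On the other hand,
$M^\sharp_R\vphi\lesssim1$ by Lemma \ref{JNl}, and
$\mu\{M_R^\sharp\vphi>s\}\lesssim N/s$. Lemma \ref{mart} then gives
$\int_R|\vphi|^{p'}d\mu\lesssim N$. So the distance is at most
$\sup_{N\geq0}(C\|f\|_pN^{1/p'}-tN)\lesssim t^{1-p}\|f\|_p^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interp}]
With $R,f,g$ as in the lemma, $M_R^\sharp Tg\le Ct$ by Lemma \ref{JNl}. Hence
$$\mu\{M_R^\sharp Tf>(C+1)t\}\lesssim t^{-1}\|T(f-g)\|_1
\lesssim t^{-p}\|f\|_p^p.$$
So the sublinear operator $u\mapsto M_R^\sharp T((u-m_Ru)\chi_R)$, defined on
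$L^\infty(R)$, is of weak type $(p,p)$ for all $1<p<\infty$. By the
Marcinkiewicz theorem and Lemma \ref{mart},
$\|Tf-m_RTf\|_{L^p(R)}\lesssim\|f\|_p$. Moreover, by Theorem \ref{dual},
\eqref{atom} and \eqref{doub},
$$|m_RTf|\,\mu(R)^{1/p}\le\|f\|_{H^1}\,\mu(R)^{-1/p'}\lesssim\|f\|_p.$$
Thus $\|Tf\|_{L^p(R)}\lesssim\|f\|_p$. By Lemma \ref{cells}(4), we may take $R$
containing any given bounded set.
\end{proof}

\section{The $T(b)$ theorem}

We say that $b$ is {\em accretive}, with constant $c_0>0$, if $c_0\le|b|\le1$ and
$|m_Yb|\ge c_0$ for all Borel sets $Y$ such that $B\subset Y\subset12B$ for some
ball $B$. This holds, for example, if $|b|\le1$ and $\operatorname{Re}b\ge c_0$.

\begin{theorem}\label{Tb}
Let $T$ be a CZO, $b_1,b_2$ accretive with constant $c_0$, $\rho>1$ and $\ve>0$.
Suppose that for every ball $B$
\begin{gather}
\inf_c\int_B|T_\ve(b_1\chi_{2B})-c|\,d\mu+
\inf_c\int_B|T^t_\ve(b_2\chi_{2B})-c|\,d\mu\le M\mu(\rho B),\label{H1}\\
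\Big|\int_Bb_2\,T_\ve(b_1\chi_B)\,d\mu\Big|\le M\mu(\rho B).\label{H2}
\end{gather}
Then $\|T_\ve f\|_2\le C(1+M)\|f\|_2$, where $C$ depends only on $C_\lambda$,
$\delta$, $\rho$ and $c_0$.
\end{theorem}

Condition \eqref{H1} says that $T_\ve b_1$ and $T_\ve^tb_2$ belong to the space
$\bmo_\rho(\mu)$ of \cite{NTV2}, since the contribution of $X\setminus2B$ has
bounded oscillation on $B$. Condition \eqref{H2} is weak boundedness. With
$\rho=2$, both are necessary, by the Cauchy--Schwarz inequality.

\subsection{Preliminary estimates}

Let $\psi(t)=\min(1,(t-1)_+)$. The kernel $\kappa(x,y)\psi(d(x,y)/\ve)$ is a
Calder\'on--Zygmund kernel up to a factor independent of $\ve$. It vanishes near
the diagonal and it is bounded on bounded sets. It differs from the kernel of
$T_\ve$ by at most
\begin{equation}\label{err}
\chi_{\{d(x,y)<2\ve\}}/\lambda(x,\ve),
\end{equation}
which, by \eqref{ud} and Schur's test, defines an operator of norm $\lesssim1$ on
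every $L^p(\mu)$, $1\le p\le\infty$. So the hypotheses and conclusions in this
section are not affected by the change. {\em In the proofs below, $\kappa$ and
$T$ denote this smoothly truncated kernel and its operator.} In Theorem \ref{Tb}
we divide $T$ by $1+M$, and so assume $M\lesssim1$.

Put
$$W_k(x,y)=\min\Big(1,\frac{\ell_k^\delta}{d(x,y)^\delta}\Big)\frac1{V(x,y)}.$$
For $x\in Q\in\DD_k$ we have
\begin{equation}\label{ker}
\begin{aligned}
|\kappa(x,y)|&\lesssim W_k(x,y)&&\text{if }y\in B_Q,\\
|\kappa(x,y)-\kappa(z_Q,y)|&\lesssim W_k(x,y)&&\text{if }y\notin B_Q,
\end{aligned}
\end{equation}
and $\int_{X\setminus B_Q}W_k(x,y)\,d\mu(y)\lesssim1$ by \eqref{basic}. The
interaction between different cells will be controlled by
$$\Omega_ku(x)=\int W_k(x,y)\,|u(y)-u(x)|\,d\mu(y).$$

\begin{lemma}\label{omega}
There is $q_1=q_1(C_\lambda,\delta,\rho)<1$ such that
$\|\Omega_ku\|_2\lesssim q_1^{k-m}\|u\|_2$ if $u$ is $\FF_m$-measurable and
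$k\ge m-1$.
\end{lemma}

\begin{proof}
Let $O_ju(x)=\lambda(x,\ell_j)^{-1}\int_{B(x,\ell_j)}|u(y)-u(x)|\,d\mu(y)$. Only
the points $y\notin P_m(x)$ contribute, and this relation is symmetric in $x$
and $y$. By the Cauchy--Schwarz inequality, \eqref{ud} and Lemma \ref{key},
\begin{align*}
\|O_ju\|_2^2&\le2\iint_{d(x,y)<\ell_j,\ y\notin P_m(x)}
\frac{|u(x)|^2+|u(y)|^2}{\lambda(x,\ell_j)}\,d\mu(x)\,d\mu(y)\\
&\lesssim\int|u|^2\sigma_{m,j}\,d\mu=\int|u|^2E_m\sigma_{m,j}\,d\mu
\lesssim\min(1,q^{j-m})\|u\|_2^2.
\end{align*}
Splitting into annuli, $\Omega_ku\lesssim\sum_j\min(1,A^{-\delta(k-j)})\,O_ju$.
The terms with $j\le(k+m)/2$ contribute $\lesssim A^{-\delta(k-m)/2}\|u\|_2$ to
the norm, and the other ones $\lesssim q^{(k-m)/4}\|u\|_2$.
\end{proof}

Next we transfer the hypotheses from balls to cells.

\begin{lemma}\label{celltest}
Assume \eqref{H1} and \eqref{H2}. If $(P,Q)$ is admissible and $Y$ is a Borel set
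with $Q\subset Y\subset B_Q$, then $m_P|T(b_1\chi_Y)|\lesssim1$. The same holds
for $T^t$ and $b_2$.
\end{lemma}

\begin{proof}
Let $Q\in\DD_k$. We first treat the case $P=Y=Q$. For $B=B(z_Q,r)$, with
$3\ell_k\le r\le4\ell_k$, consider
$$J(r)=\int_B\int_{2B\setminus B}\frac{d\mu(y)\,d\mu(x)}{V(x,y)}.$$
Given $x,y$, the set of $r$ such that $x\in B$ and $y\notin B$ has length at most
$d(x,y)$. So the average of $J$ is at most
$$\int_{B(z_Q,4\ell_k)}\int_{B(x,12\ell_k)}
\frac{d(x,y)}{\ell_k}\,\frac{d\mu(y)\,d\mu(x)}{V(x,y)}\lesssim\mu(Q),$$
by \eqref{basic} and \eqref{doub}. Fix $r$ with $J(r)\lesssim\mu(Q)$. By
\eqref{H1} and \eqref{doub}, there is $c$ with
$\int_B|T(b_1\chi_B)-c|\,d\mu\lesssim\mu(Q)$. Together with \eqref{H2}, this gives
$|c\int_Bb_2\,d\mu|\lesssim\mu(Q)$, and so $|c|\lesssim1$ by accretivity. Thus
$m_Q|T(b_1\chi_B)|\lesssim1$. Since $|T(b_1\chi_{B\setminus Q})|\lesssim\Phi_k$ on
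$Q$, \eqref{pot} gives $m_Q|T(b_1\chi_Q)|\lesssim1$.

In the general case we have $m_P|T(b_1\chi_P)|\lesssim1$. This has just been
proved if $P$ is a cell, and the left side is zero if $P$ is residual. On $P$,
$|T(b_1\chi_{Y\setminus P})|$ is $\lesssim\Phi_k$ if $P=Q$, and
$\lesssim\Phi_{k+1}$ if $P\in\PP_{k+1}$. We conclude by \eqref{pot}.
\end{proof}

\subsection{Proof of Theorem \ref{Tb}}

Let $f,g\in L^2(\mu)$ vanish off a cell $R\in\DD_{k_0}$. Since $c_0\le|b_i|\le1$,
it is enough to show that
$$\BB(f,g):=\int b_2\,g\,T(b_1f)\,d\mu$$
satisfies $|\BB(f,g)|\lesssim\|f\|_2\|g\|_2$. We will use Carleson's embedding
theorem for martingales: if $\gamma_Q\ge0$ and
$\sum_{Q\in\DD(Q')}\gamma_Q\le\mu(Q')$ for all $Q'\in\DD(R)$, then
$\sum_{Q\in\DD(R)}\gamma_Q|m_Qu|^2\le4\|u\|_2^2$.

We work with adapted martingales, as in \cite{CJS}. For $k\ge k_0$ let
$$f_k=\frac{E_k(b_1f)}{E_kb_1},\qquad\Delta_kf=f_{k+1}-f_k,\qquad
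\Delta_Qf=\chi_Q\Delta_kf\quad(Q\in\DD_k),$$
and define $g_k,\Delta_kg,\Delta_Qg$ in the same way with $b_2$. We have
$|E_kb_i|\ge c_0$, $f_k\to f$ in $L^2(R)$,
$\Delta_kf=\sum_{Q\in\DD_k}\Delta_Qf$ and $\int b_1\Delta_Qf\,d\mu=0$. Moreover,
$$|\Delta_kf|\lesssim|(E_{k+1}-E_k)(b_1f)|+|E_k(b_1f)|\,|(E_{k+1}-E_k)b_1|.$$
The numbers $\gamma_Q=\int_Q|(E_{k+1}-E_k)b_1|^2d\mu$, $Q\in\DD_k$, satisfy the
Carleson condition, by orthogonality and $|b_1|\le1$. Hence
\begin{equation}\label{sq}
\|f_{k_0}\|_2^2+\sum_{k\ge k_0}\|\Delta_kf\|_2^2\lesssim\|f\|_2^2,
\end{equation}
and likewise for $g$. As $\kappa$ is bounded on $R\times R$,
$$\BB(f,g)=\BB(f_{k_0},g_{k_0})+\sum_{k\ge k_0}
\big[\BB(\Delta_kf,\Delta_kg)+\BB(f_k,\Delta_kg)+\BB(\Delta_kf,g_k)\big].$$
The functions $f_{k_0}$ and $g_{k_0}$ are multiples of $\chi_R$. So the first
term is $\lesssim\|f\|_2\|g\|_2$, by Lemma \ref{celltest}.

\vspace{2mm}
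{\em The diagonal terms.} Let $u=\Delta_kf$, $v=\Delta_kg$ and $Q\in\DD_k$. By
$\int_Qb_2v\,d\mu=0$ and \eqref{ker},
\begin{align*}
|\BB(u\chi_{X\setminus B_Q},v\chi_Q)|&\lesssim
\int_Q|v(x)|\int_{X\setminus B_Q}W_k(x,y)|u(y)|\,d\mu(y)\,d\mu(x)\\
&\lesssim\int_Q|v|\,(\Omega_ku+|u|)\,d\mu.
\end{align*}
For $y\in B_Q$ we write $u(y)=(u(y)-u(x))+u(x)$, and we get
$$|\BB(u\chi_{B_Q},v\chi_Q)|\lesssim\int_Q|v|\,\Omega_ku\,d\mu
+\int_Q|uv|\,|T(b_1\chi_{B_Q})|\,d\mu.$$
Since $uv$ is $\FF_{k+1}$-measurable, the last integral is
$\lesssim\int_Q|uv|\,d\mu$ by Lemma \ref{celltest}. We sum over $Q$ and apply
Lemma \ref{omega} with $m=k+1$, to obtain $|\BB(u,v)|\lesssim\|u\|_2\|v\|_2$. By
\eqref{sq}, the sum over $k$ is $\lesssim\|f\|_2\|g\|_2$.

\vspace{2mm}
{\em The remaining terms.} By symmetry, it suffices to consider
$\BB(f_k,\Delta_kg)$. Let $\alpha_Q$ be the value of $f_k$ on
$Q\in\DD_k\cap\DD(R)$. We split
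\begin{equation}\label{split}
\BB(f_k,\Delta_Qg)=\BB(f_k-\alpha_Q\chi_R,\Delta_Qg)
+\alpha_Q\,\BB(\chi_R,\Delta_Qg).
\end{equation}
For $x\in Q$ and all $y$ we have $|f_k(y)-\alpha_Q\chi_R(y)|\le|f_k(y)-f_k(x)|$.
By \eqref{ker} and the cancellation of $b_2\Delta_Qg$, the first term on the right
is $\lesssim\int_Q|\Delta_kg|\,\Omega_kf_k\,d\mu$. By Lemma \ref{omega},
$$\|\Omega_kf_k\|_2\lesssim q_1^{k-k_0}\|f_{k_0}\|_2
+\sum_{k_0\le m<k}q_1^{k-m}\|\Delta_mf\|_2.$$
So $\sum_k\|\Omega_kf_k\|_2^2\lesssim\|f\|_2^2$ by \eqref{sq}, and these terms add
up to $\lesssim\|f\|_2\|g\|_2$.

For the second term in \eqref{split}, let $\vphi=\chi_RT(b_1\chi_R)$ and define
$\Delta_Q\vphi$ using $b_2$. Since $\Delta_Qg$ is $\FF_{k+1}$-measurable and
$\int b_2\Delta_Qg\,d\mu=0$,
$$\BB(\chi_R,\Delta_Qg)=\int b_2\,\vphi\,\Delta_Qg\,d\mu
=\int b_2\,\Delta_Q\vphi\,\Delta_Qg\,d\mu.$$
Put $c_Q=T(b_1\chi_{R\setminus B_Q})(z_Q)$. On $Q$ we have
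$|\vphi-c_Q|\le|T(b_1\chi_{R\cap B_Q})|+C$. By Lemma \ref{celltest} and
\eqref{pairs}, $M^\sharp_{Q'}\vphi\lesssim1$ for all $Q'\in\DD(R)$. By \eqref{sq},
applied in $Q'$, and Lemma \ref{mart},
$$\sum_{Q\in\DD(Q')}\|\Delta_Q\vphi\|_2^2\lesssim
\int_{Q'}|\vphi-m_{Q'}\vphi|^2\,d\mu\lesssim\mu(Q').$$
As $|\alpha_Q|\lesssim m_Q|f|$, Carleson's embedding and \eqref{sq} give
$$\sum_{Q\in\DD(R)}|\alpha_Q|\,\|\Delta_Q\vphi\|_2\,\|\Delta_Qg\|_2
\lesssim\|f\|_2\|g\|_2.$$
This proves the theorem. \qed

\subsection{Endpoint estimates}

\begin{theorem}\label{equi}
For a CZO $T$, the following are equivalent:
\begin{itemize}
\item[a)] $T$ is bounded on $L^2(\mu)$.
\item[b)] For some $\rho>1$,
$\int_B(|T_\ve\chi_B|+|T_\ve^t\chi_B|)\,d\mu\le C\mu(\rho B)$ for all $B$ and
$\ve$.
\item[c)] $T$ is bounded from $L^\infty(\mu)$ to $\rbmo(\mu)$.
\item[d)] $T$ is bounded from $H^1(\mu)$ to $L^1(\mu)$.
\item[e)] $T$ is bounded on $L^p(\mu)$ for all $1<p<\infty$.
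\end{itemize}
\end{theorem}

\begin{proof}
Condition b), applied to $B$ and $2B$, gives the hypotheses of Theorem \ref{Tb}
with $b_1=b_2=1$ and $2\rho$ in place of $\rho$. So b) implies a). Also e)
implies a) trivially.

a)$\Rightarrow$c). Let $|f|\le1$ have bounded support. Put $F=Tf$ and
$F_B=T(f\chi_{X\setminus2B})(c_B)$. By \eqref{basic},
$|T(f\chi_{X\setminus2B})-F_B|\lesssim1$ on $B$. So \eqref{R1} follows from
$\int_B|T(f\chi_{2B})|\,d\mu\lesssim\mu(2B)$, and \eqref{R3} from
$|T(f\chi_{2S})(x)|\lesssim I(x;0,3r_S)$, $x\in S$. If $B\prec S$, the symmetric
difference of $2B$ and $2S$ lies in $\{y:r_B\le d(c_B,y)<3r_S\}$, and \eqref{R2}
follows.

a)$\Rightarrow$e). For any cell $R$, $M_R^\sharp T$ is bounded on $L^2(R)$ and, by
c), on $L^\infty(R)$. Hence it is bounded on $L^p(R)$, $2<p<\infty$. If $f$
vanishes off $R$, then $|m_RTf|\mu(R)^{1/p}\lesssim\|f\|_p$ by a) and H\"older's
inequality. So Lemma \ref{mart} gives the case $p>2$. For $p<2$ we apply this to
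$T^t$.

c)$\Rightarrow$b). We may assume that $X$ has more than one point. Let $|f|\le1$
vanish off $B$. We claim that $\int_B|Tf|\,d\mu\lesssim\mu(2B)$. This implies b),
because $\int_B|T^t\chi_B|\,d\mu=\sup_f|\int_BTf\,d\mu|$.

Let $k$ be the least integer with $100\ell_k\le\min(r_B,\diam X)$. For $x\in B$,
$$|Tf(x)|\lesssim|T(f\chi_{P_k(x)})(x)|+\Phi_k(x)+1,$$
and $P_k(x)\subset2B$. By \eqref{pot}, it suffices to show that $F=T(f\chi_P)$
satisfies $m_P|F|\lesssim1$ for each cell $P\in\PP_k$. By c),
$\|F\|_*\lesssim1$. Let $\{F_S\}$ be associated numbers. We have to bound
$F_{B_P}$. Since $2B_P\ne X$, there is $y\notin2B_P$ such that $s=d(y,z_P)$ is at
most $2\dist(z_P,X\setminus2B_P)$. Let $S=B(y,s/4)$. As
$B(z_P,s/2)\subset2B_P$, \eqref{comp} gives $|F_{B_P}-F_S|\lesssim1$. By the size
of the kernel, $|F|\lesssim1$ on $S$. Applying Lemma \ref{JNl}\,c) to $P_i(x)$,
with $x\in\frac12S$ and $i$ the least integer such that $6\ell_i\le s/8$, we get
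$|F_S|\lesssim1$, because $P_i(x)\subset S$. The claim follows.

Finally, by Theorem \ref{dual} and Lemma \ref{test}, d) holds for $T$ if and only
if c) holds for $T^t$. Since a) is invariant under transposition, d) is
equivalent to a).
\end{proof}

\section{Commutators}

\begin{theorem}\label{comm}
Let $T$ be a CZO bounded on $L^2(\mu)$, $\vphi\in\rbmo(\mu)$ and $1<p<\infty$.
For all bounded $f$ with bounded support and all $\ve>0$,
$$\|\vphi\,T_\ve f-T_\ve(\vphi f)\|_p\le C\|\vphi\|_*\|f\|_p,$$
where $C$ depends only on $C_\lambda$, $\delta$, $p$ and the $L^2$ bound of $T$.
\end{theorem}

As in \cite{Ja} and \cite{To1}, we estimate a sharp maximal function. Fix
$1<s<p$ and let
$$M_sf(x)=\sup_{B\ni x}\Big(\frac1{\mu(5B)}\int_B|f|^s\,d\mu\Big)^{1/s},\qquad
N_sf=\sup_k\,(E_k|f|^s)^{1/s}.$$
Both operators are bounded on $L^p(\mu)$. For the first one this follows from the
$5r$-covering theorem, which holds in any separable metric space, and for the
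second one from Doob's inequality.

\begin{proof}[Proof of Theorem \ref{comm}]
Assume $\|\vphi\|_*<1$. We first justify the passage to the smooth truncation.
Let $k$ be the least integer with $6\ell_k\le\ve$, and $w=1+|\vphi-E_k\vphi|$. By
Lemmas \ref{JNl}\,a) and \ref{mart}, $E_k(w^r)\lesssim1$ for each $r<\infty$. So
$v\mapsto wE_kv$ and $v\mapsto E_k(wv)$ are bounded on $L^p(\mu)$. Lemma
\ref{JNl}\,c), applied to the balls of radius $3\ve$ centered in a countable dense
set, gives $|\vphi(x)-\vphi(y)|\lesssim w(x)w(y)$ for almost all $x,y$ with
$d(x,y)<2\ve$. Let $U$ be the operator with kernel \eqref{err}, and $U'$ the same
operator with $4\ve$ in place of $2\ve$. For $v\ge0$ we have
$Uv\lesssim E_kU'E_kv$, as the members of $\PP_k$ have diameter at most $\ve$.
So the commutators of the two truncations differ by
$\lesssim wE_kU'E_k(w|f|)$, whose $L^p$ norm is $\lesssim\|f\|_p$.

Now let $T$ be the smooth truncation, let $f$ vanish off a cell $R$, and put
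$F=\vphi Tf-T(\vphi f)$. Take an admissible pair $(P,Q)$ with
$Q\in\DD_k\cap\DD(R)$, and $x\in P$. Let $j\le\infty$ be the generation of $P$,
and set $B_P=\varnothing$ if $P$ is residual. With $c_Q=\vphi_{B_Q}$ and
$u=(\vphi-c_Q)f$,
$$F=(\vphi-c_Q)Tf-T(u\chi_{B_P})-T(u\chi_{B_Q\setminus B_P})
-T(u\chi_{X\setminus B_Q}).$$

By Lemma \ref{JNl}\,b), $m_P|(\vphi-c_Q)Tf|\lesssim N_s(Tf)(x)$. If $P$ is a cell,
we use that $T$ is bounded on $L^t(\mu)$, $t=\sqrt s$. Then H\"older's inequality,
\eqref{JNp}, $|c_P-c_Q|\lesssim1$ and \eqref{doub} give
$$m_P|T(u\chi_{B_P})|\lesssim\Big(\frac1{\mu(P)}\int_{B_P}|u|^t\,d\mu\Big)^{1/t}
\lesssim M_sf(x).$$

For the other two terms, notice that
$|\vphi_{B(x,\ell_i)}-c_Q|\lesssim1+|i-k|$ for all $i\in\Z$, by \eqref{comp} and
\eqref{basic}. So, by \eqref{JNp} and H\"older's inequality,
$$\frac1{\lambda(x,\ell_i)}\int_{B(x,\ell_i)}|u|\,d\mu\lesssim
(1+|i-k|)\,\theta_{i-1}(x)\,M_sf(x).$$
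If $x'\in P$ and $y\notin B_P$, then $d(x',y)\approx d(x,y)$. Hence, by
\eqref{gap},
$$|T(u\chi_{B_Q\setminus B_P})(x')|\lesssim
\sum_{k-1\le i<j}(1+|i-k|)\,\theta_{i-1}(x)\,M_sf(x)\lesssim M_sf(x).$$
With $\tau_Q=T(u\chi_{X\setminus B_Q})(z_Q)$, we get from \eqref{ker}
$$|T(u\chi_{X\setminus B_Q})(x')-\tau_Q|\lesssim
\sum_{i\le k}A^{-\delta(k-i)}(1+k-i)\,M_sf(x)\lesssim M_sf(x).$$

Altogether, $m_P|F+\tau_Q|\lesssim M_sf(x)+N_s(Tf)(x)$. By \eqref{pairs}, the same
bound holds for $M_R^\sharp F(x)$. It also holds for $|m_RF|$, for every
$x\in R$, because $\tau_R=0$. By Lemma \ref{mart} and Theorem \ref{equi},
$\|F\|_{L^p(R)}\lesssim\|f\|_p$. Since $R$ may contain any given bounded set, the
theorem follows.
\end{proof}

\end{document}
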